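\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\conv}{\mathrm{conv}}

\title{On the generic well-posedness of the multi-dimensional pressureless Euler equations in strong topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
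Bianchini and Daneri proved that in dimension $d\ge2$ a generic initial datum for the pressureless Euler system has only one dissipative solution, a free flow along disjoint straight lines. Their topology is the weak one, in which the data having a density form a meager set.

We prove that the same conclusion holds when the mass distribution is measured in total variation or in $L^p$, $p<\infty$, and the velocity in a H\"older norm of any exponent $\alpha<1$. The range of exponents is optimal. The statement fails for $C^1$ velocities, and for $p=\infty$ it is reversed: an open dense set of data has more than one dissipative solution. Existence is more robust, since a generic continuous or H\"older velocity generates a sticky particle solution for all absolutely continuous mass distributions at once.
\end{abstract}

\section{Introduction}

The object of this paper is the Cauchy problem for the system of pressureless gases in $[0,\infty)\times\R^d$,
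\begin{equation}\label{eq:E}
\left\{\begin{aligned}
&\partial_t\rho_t+\mathrm{div}(\rho_t v_t)=0,\\
&\partial_t(\rho_t v_t)+\mathrm{div}(\rho_t v_t\otimes v_t)=0,
\end{aligned}\right.
\end{equation}
with initial mass distribution $\rho$ and initial velocity $u$.

The system goes back to Zeldovich's work on the large scale structure of the universe \cite{Zel}. One looks for \emph{sticky particle solutions}, in which particles travel with constant velocity and merge upon collision, conserving momentum. On the line there is a satisfactory theory of existence and uniqueness, see \cite{ERS,BG,HW,NS} and, for a recent account of uniqueness, \cite{HK}.

For $d\ge2$, Bressan and Nguyen \cite{BN} found data with no sticky particle solution and data with two. In their examples the density is smooth and the velocity is continuous, and they point out that it can be made H\"older continuous with any exponent below $1$.

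Bianchini and Daneri \cite{BD} introduced the larger class of \emph{dissipative solutions}, in which colliding particles may merge but are not forced to (see Definition \ref{def:diss}). They proved that, for a dense $G_\delta$ set of probability measures on $\R^d\times\R^d$ with second moments at most $1$, there is exactly one dissipative solution and it is a \emph{free flow}: the trajectories are pairwise disjoint straight lines. The theory was extended to Hamiltonian flows in \cite{BL}. The argument of \cite{BD} replaces the datum by finitely many point masses, which miss each other after a small perturbation. It is therefore tied to the weak topology, where the generic mass distribution is singular, and it gives no information in the setting of \cite{BN}. At the other extreme, smooth data can develop singular curves carrying positive mass, whose generic structure is studied in \cite{BCH}.

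This raises the question of how strong the topology can be before the free flow ceases to be generic. We answer it in the scale of Lebesgue and H\"older spaces.

We first fix the spaces of data. For $1\le p\le\infty$ let $\mathcal R_p$ be the set of probability densities on $\R^d$ for which the norm
\[
\|(1+|x|^2)\rho\|_{L^1}+\|\rho\|_{L^p}
\]
is finite. Let $\mathcal R_{TV}$ be the set of all probability measures with finite second moment, with the distance $\int(1+|x|^2)\,d|\rho-\rho'|$. These are complete metric spaces. A \emph{modulus} is an increasing concave function $\omega$ with $\omega(r)\to0$ and $\omega(r)/r\to\infty$ as $r\to0$. We denote by $c^\omega$ the closure of the compactly supported Lipschitz vector fields for the norm
\[
\|u\|_\infty+[u]_\omega,\qquad [u]_\omega=\sup_{x\ne y}\frac{|u(x)-u(y)|}{\omega(|x-y|)},
\]
and by $C_0$ their closure for the uniform norm. The choice $\omega(r)=r^\alpha$, $0<\alpha<1$, gives the little H\"older spaces.

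Our main theorem reads as follows.

\begin{theorem}\label{thm:main}
Let $d\ge2$. Let $\mathcal R$ be $\mathcal R_{TV}$ or $\mathcal R_p$ with $1\le p<\infty$, and let $\V$ be $C_0$ or $c^\omega$ for any modulus $\omega$. Then there is a dense $G_\delta$ subset of $\mathcal R\times\V$ such that each $(\rho,u)$ in it has exactly one dissipative solution on $[0,\infty)$, and this solution is a free flow.
\end{theorem}

In particular these data have exactly one sticky particle solution. The proof also gives back the generic uniqueness of \cite{BD} (Remark \ref{rem:BD}). For existence, the mass distribution need not be perturbed at all.

\begin{theorem}\label{thm:exist}
Let $d\ge2$, let $\mu$ be any Borel probability measure on $\R^d$, and let $\V$ be $C_0$, $c^\omega$ or $L^2(\mu;\R^d)$. For $u$ in a dense $G_\delta$ subset of $\V$ there is a set of full $\mu$-measure on which the maps $x\mapsto x+tu(x)$, $t\ge0$, are all injective.
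\end{theorem}

Taking $\mu$ Gaussian, we see that a generic continuous or H\"older velocity generates a sticky particle solution for every initial density simultaneously. Thus the velocities for which the non-existence phenomenon of \cite{BN} occurs with some density form a meager set.

Both theorems fail for $C^1$ velocities (Remark \ref{rem:C1}), so the condition $\omega(r)/r\to\infty$ cannot be dropped. Neither can the condition $p<\infty$.

\begin{theorem}\label{thm:nonunique}
Let $d\ge2$, $T>0$, and let $\omega$ be a modulus with $\int_0^1\omega(r)\,dr/r<\infty$, for instance $\omega(r)=r^\alpha$. The data admitting two dissipative solutions which differ on $[0,T]$ contain an open dense subset of
\begin{enumerate}[(i)]
\item $\{\rho\}\times c^\omega$, for every $\rho\in\mathcal R_1$ which is bounded from below by a positive constant on some ball;
\item $\mathcal R_\infty\times c^\omega$.
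\end{enumerate}
\end{theorem}

Two questions are left open. We do not know whether uniqueness is generic for a fixed density as in (i) when the velocity ranges in $C_0$, in $L^2(\rho)$, or in $c^\omega$ without the Dini condition. Moreover, the second solution in Theorem \ref{thm:nonunique} is dissipative, and we do not claim that it is sticky.

The difficulty in Theorem \ref{thm:main} is that clouds of positive volume have to pass through each other. It is not enough to make the straight lines disjoint, because a dissipative solution may start from a cascade of infinitely many collisions, as Theorems \ref{thm:exist} and \ref{thm:nonunique} together show. We construct data for which such cascades cannot grow. The construction proceeds backwards in time, and collisions at earlier times are removed by perturbations at finer scales. One cloud is repeatedly refocused so that it meets only a small part of the others, and this part is deleted. On a time interval of length $\Delta$ the deleted volume is $O(\Delta^2)$, so the total can be made arbitrarily small.

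The refocusing is a variant of the classical constructions of Nikodym and Davies \cite{Nik,Dav}. Families of disjoint segments whose endpoints fill a set of positive measure were found by Larman \cite{Lar}, see also \cite{AKP}, and category arguments were applied to Besicovitch sets by K\"orner \cite{Kor}. Changing a gradient by order one outside a small set, through a uniformly small perturbation, is the idea of Alberti's theorem \cite{Alb}. The proof of Theorem \ref{thm:nonunique} is a randomized form of the backward construction in \cite[Example 3]{BN}, with velocities kept bounded as in Tartar's laminates of infinite order \cite{Tar}.

Section \ref{sec:prel} fixes the notation. In Section \ref{sec:diss} we recall dissipative solutions and prove a stability estimate. Section \ref{sec:approx} contains the main construction. Theorems \ref{thm:main} and \ref{thm:exist} are deduced in Section \ref{sec:gdelta}, and Theorem \ref{thm:nonunique} is proved in Section \ref{sec:cascade}.

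\section{Preliminaries}\label{sec:prel}

We write $|K|$ for the Lebesgue measure of $K$, $B_r(x)$ for the closed ball, $\Lip_c$ for the compactly supported Lipschitz vector fields, and
\[
X^u_t(x)=x+tu(x).
\]
To \emph{shrink} a cube or an interval by a factor means to apply the homothety with that ratio about its center.

Unless otherwise stated, $\V$ is $C_0$ or $c^\omega$. Its norm is translation invariant and dominates the uniform norm, and $\Lip_c$ is dense in it. The only other property that we need is the following.

\begin{lemma}\label{lem:ext}
Let $K_n$ be subsets of a fixed ball and let $g_n:K_n\to\R^d$ satisfy $\sup_n\Lip(g_n)<\infty$ and $\sup_{K_n}|g_n|\to0$. Then the $g_n$ have extensions in $\Lip_c$ with $\|g_n\|_\V\to0$. Moreover, $\|u(\cdot-z)-u\|_\V\to0$ as $z\to0$ for every $u\in\Lip_c$.
\end{lemma}

\begin{proof}
Extend $g_n$ by Kirszbraun's theorem, compose with the projection onto the ball of radius $\sup_{K_n}|g_n|$, and multiply by a fixed cutoff. The extensions are equi-Lipschitz and tend to $0$ uniformly. Both claims now follow from the inequality
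\[
[g]_\omega\le\max\Big\{\Lip(g)\frac r{\omega(r)},\ \frac{2\|g\|_\infty}{\omega(r)}\Big\},\qquad r>0.\qedhere
\]
\end{proof}

\section{Dissipative solutions}\label{sec:diss}

\subsection{Definition}

We state the definition of \cite{BD} in the language of conditional expectations, which was used for sticky particles by Dermoune \cite{Der}.

\begin{definition}\label{def:diss}
Let $\nu$ be a probability measure on $\R^d\times\R^d$ with finite second moments. A \emph{dissipative solution} with initial datum $\nu$ consists of a probability space, a nonincreasing family of $\sigma$-algebras $(\F_t)_{t\ge0}$, a random vector $W$ and a process $\gamma$ with locally absolutely continuous paths, such that $(\gamma(0),W)$ has law $\nu$, $\gamma(t)$ is $\F_t$-measurable, and for a.e.\ $t$
\[
\dot\gamma(t)=V_t:=\E[W\,|\,\F_t]\qquad\text{almost surely.}
\]
Two solutions are identified if the pairs $(\gamma,W)$ have the same law. The datum $(\rho,u)$ stands for $\nu=(\mathrm{Id},u)_\#\rho$.
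\end{definition}

\begin{remark}
In \cite{BD} time runs in a bounded interval $[0,T]$, $W$ is recorded as the slope of $\gamma$ on $(-1,0)$, and $\F_t$ is generated by $\gamma|_{[t,T]}$. Apart from the normalization of the moments used there, the two notions agree. A solution on $[0,T]$ is continued by setting $\F_t=\F_T$ and $\dot\gamma(t)=V_T$ for $t>T$. Conversely, in Definition \ref{def:diss} the velocity $\dot\gamma(t)$ is, for a.e.\ $t<T$, measurable with respect to $\sigma(\gamma|_{[t,T]})\subset\F_t$. By the tower property, $\F_t$ can then be replaced by this smaller $\sigma$-algebra.
\end{remark}

The \emph{straight solution} $\gamma(t)=\gamma(0)+tW$, with $\F_t=\sigma(\gamma(0),W)$, always exists. It is a \emph{free flow} if it is concentrated on pairwise disjoint lines. A dissipative solution is \emph{sticky} if it is concentrated on a set of curves any two of which coincide after they meet, so free flows are sticky. A convex combination of dissipative solutions is a dissipative solution, as one sees by adding the label of the component to every $\F_t$.

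\subsection{Stability}

\begin{definition}\label{def:stable}
Let $K\subset\R^d$ be compact and $u:K\to\R^d$ continuous. The pair $(K,u)$ is \emph{$(b,\eps)$-stable} if the following two conditions hold.
\begin{enumerate}[(S1)]
\item If $x,y\in K$ and $X^u_t(x)=X^u_t(y)$ for some $t\in[0,b]$, then $|u(x)-u(y)|<\eps$.
\item There is $\delta>0$ such that, for every dissipative solution with any initial datum and every $K$-valued random variable $\xi$ on the same probability space,
\[
\E|\gamma(0)-\xi|+\E|W-u(\xi)|<\delta\quad\Longrightarrow\quad\sup_{0\le t\le b}\E|V_t-u(\xi)|<\eps.
\]
\end{enumerate}
\end{definition}

No mass distribution enters this definition. Stability is preserved by translations and by restriction to compact subsets, including the empty set. Its source is an estimate of weak--strong type.

\begin{lemma}\label{lem:ws}
Let $0\le a\le b$ and assume that
\begin{equation}\label{eq:lip}
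|u(x)-u(y)|\le L\,|X^u_t(x)-X^u_t(y)|\qquad\text{for all }x,y\in K,\ t\in[a,b].
\end{equation}
There is $C=C(L,b)$ such that, for every dissipative solution and every $K$-valued $\xi$,
\[
\sup_{a\le t\le b}\E|V_t-u(\xi)|\le C\big(\E|\gamma(a)-X^u_a(\xi)|+\E|V_a-u(\xi)|\big).
\]
The same holds with $W$ in place of $V_a$.
\end{lemma}

\begin{proof}
Put $h(t)=\E|\gamma(t)-X^u_t(\xi)|$ and fix $t\in[a,b]$. By \eqref{eq:lip} and Kirszbraun's theorem, $u=g\circ X^u_t$ on $K$ for some $L$-Lipschitz map $g:\R^d\to\R^d$. The vector $Y=g(\gamma(t))$ is $\F_t$-measurable and $\E|Y-u(\xi)|\le Lh(t)$. Since $V_t-Y=\E[V_a-Y\,|\,\F_t]$, we get
\[
\E|V_t-u(\xi)|\le\E|V_a-Y|+Lh(t)\le\E|V_a-u(\xi)|+2Lh(t).
\]
As $h(t)\le h(a)+\int_a^t\E|\dot\gamma(s)-u(\xi)|\,ds$, Gronwall's lemma gives the claim. The argument is the same for $W$.
\end{proof}

\begin{corollary}\label{cor:ws}
Assume \eqref{eq:lip}.
\begin{enumerate}[(i)]
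\item If $a=0$, then $(K,u)$ is $(b,\eps)$-stable for every $\eps>0$.
\item There is $C=C(L,b)\ge1$ with the following property. If $K'\subset K$, $|u'-u|\le\eps$ on $K'$, and $(K',u')$ is $(a,\eps)$-stable, then $(K',u')$ is $(b,C\eps)$-stable.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is immediate from Lemma \ref{lem:ws}. For (ii), suppose that $X^{u'}_t(x)=X^{u'}_t(y)$ with $t\in[a,b]$. Then $|X^u_t(x)-X^u_t(y)|\le2b\eps$, hence $|u'(x)-u'(y)|\le(2Lb+2)\eps$. This gives (S1).

For (S2), keep the constant $\delta$ given by the $(a,\eps)$-stability, which we may assume to be at most $\eps$. Under the hypothesis of (S2) we have $\E|V_t-u(\xi)|\le2\eps$ for $t\le a$, and so $\E|\gamma(a)-X^u_a(\xi)|\le(1+2a)\eps$. Now apply Lemma \ref{lem:ws}.
\end{proof}

\section{Approximation by stable data}\label{sec:approx}

This section is devoted to the following statement of Lusin type.

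\begin{theorem}\label{thm:approx}
Let $d\ge2$, let $\mu$ be a Borel probability measure on $\R^d$, $u_0\in\V$ and $T,\eps>0$. There are a compact set $K$ and a field $u\in\V$ such that
\[
\mu(K)>1-\eps,\qquad\|u-u_0\|_\V<\eps,\qquad(K,u)\text{ is $(T,\eps)$-stable.}
\]
\end{theorem}

We consider the least volume that must be deleted from a datum so that arbitrarily small perturbations make it stable. We isolate four properties of this quantity, and we show that they are preserved when one more cloud of particles is added. An induction on the number of clouds then shows that the quantity vanishes.

\subsection{Conical data and admissible functions}

\begin{definition}
A \emph{conical datum} $D=(K,u)$ is a compact set $K$, possibly empty, partitioned into finitely many compact \emph{pieces}, together with a field $u$ which on each piece has the form $u(x)=w-\lambda x$ with $w\in\R^d$ and $\lambda\ge0$. We call $1/\lambda\in(0,\infty]$ the \emph{focusing time} of the piece. We write $\mathcal C(\Omega)$ for the conical data with $K\subset\Omega$.

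The datum is \emph{regular on $[a,b]$} if all focusing times are larger than $b$ and, for each $t\in[a,b]$, the images of the pieces under $X^u_t$ are pairwise disjoint.

Conical data $D_n=(K_n,u_n)$ \emph{approximate} $D$ if $K_n\subset K$ and the functions $u_n-u$ are equi-Lipschitz on $K_n$, with $\sup_{K_n}|u_n-u|\to0$.
\end{definition}

A datum which is regular on $[a,b]$ satisfies \eqref{eq:lip} for some $L$. Indeed, within a piece one can take $L=\lambda/(1-\lambda b)$, and the images of different pieces stay a positive distance apart by compactness. Data on disjoint sets have an obvious union $D\cup D'$.

\begin{definition}
Let $\Omega$ be compact. A function $F:[0,T]\times\mathcal C(\Omega)\to[0,\infty]$ is \emph{admissible on $\Omega$} if
\begin{enumerate}[({A}1)]
\item $F(0,D)=0$;
\item $F(b,D)\le F(a,D)$ whenever $D$ is regular on $[a,b]$;
\item $F(b,D)\le\liminf_n\big(F(b,D_n)+|K\setminus K_n|\big)$ whenever $D_n=(K_n,u_n)$ approximate $D=(K,u)$;
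\item $F(b,D')\le F(b,D)$ whenever $D'$ is the restriction of $D$ to a compact subset.
\end{enumerate}
\end{definition}

For $D=(K,u)$, let $\Phi_\eps(b,D)$ be the infimum of $|K\setminus K'|$ over the compact sets $K'\subset K$ such that $(K',u+g)$ is $(b,\eps)$-stable for some $g\in\V$ with $\|g\|_\V<\eps$. Put $\Phi=\sup_{\eps>0}\Phi_\eps$.

\begin{lemma}\label{lem:Phi}
The function $\Phi$ is admissible on every compact set.
\end{lemma}

\begin{proof}
Every conical datum is regular on $[0,0]$, so (A1) follows from Corollary \ref{cor:ws}(i). Part (ii) of the same corollary gives $\Phi_{C\eps}(b,D)\le\Phi_\eps(a,D)$ with $C$ independent of $\eps$, hence (A2). In the situation of (A3), Lemma \ref{lem:ext} gives $\Phi_\eps(b,D)\le\Phi_{\eps/2}(b,D_n)+|K\setminus K_n|$ for large $n$. Finally, (A4) holds because stability passes to subsets.
\end{proof}

The heart of the matter is the next proposition.

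\begin{proposition}\label{prop:add}
Let $d\ge2$, let $\Omega$ and $Q$ be disjoint compact sets, and let $F$ be admissible on $\Omega\cup Q$. Then
\[
F'(b,B)=\sup\big\{F(b,A\cup B):\ A\in\mathcal C(Q)\text{ regular on }[0,b]\big\}
\]
is admissible on $\Omega$.
\end{proposition}

We first show how it implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Let $Q_1,\dots,Q_n$ be disjoint compact sets and let $A_i$ be a datum on $Q_i$ with constant velocity. Each $A_i$ is regular on $[0,T]$. Start from $F_n=\Phi$ and use Proposition \ref{prop:add} to define functions $F_{i-1}=F_i'$, admissible on $Q_1\cup\dots\cup Q_{i-1}$, down to $F_1$. Then
\begin{equation}\label{eq:zero}
\Phi(T,A_1\cup\dots\cup A_n)\le F_{n-1}(T,A_1\cup\dots\cup A_{n-1})\le\dots\le F_1(T,A_1)\le F_1(0,A_1)=0.
\end{equation}

We may assume that $u_0\in\Lip_c$. Choose $r\in(0,1)$ such that $\|u_0(\cdot-z)-u_0\|_\V<\eps/2$ for $|z|\le r$. Choose a ball $U$ with $\mu(U)>1-\eps/2$ and a closed cube $Q\supset U+B_1(0)$, and set $\eta=\eps|B_r(0)|/4$.

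Divide $Q$ into $m^d$ congruent cubes and shrink them by a factor $1-\beta$, with $\beta>0$ independent of $m$ and so small that the lost volume is less than $\eta$. On each of the resulting cubes $Q_i$ replace $u_0$ by its value at the center. The change is $O(1/m)$ and has Lipschitz constant $O(1/\beta)$ on $\bigcup Q_i$. By Lemma \ref{lem:ext}, for large $m$ it extends to a field of norm less than $\eps/4$. By \eqref{eq:zero} there is then a $(T,\eps)$-stable pair $(K_1,u_1)$ with $u_1\in\V$, $\|u_1-u_0\|_\V<\eps/2$ and $|Q\setminus K_1|<2\eta$.

To pass from Lebesgue measure to $\mu$ we translate. By Fubini's theorem,
\[
\int_{B_r(0)}\mu\big(U\setminus(K_1+z)\big)\,dz\le|Q\setminus K_1|<\frac\eps2\,|B_r(0)|.
\]
Hence $\mu(K_1+z)>1-\eps$ for some $|z|\le r$, and we take $K=K_1+z$, $u=u_1(\cdot-z)$.
\end{proof}

\subsection{Refinement of conical data}

A piece with finite focusing time sweeps part of a cone in space-time. All our perturbations replace such a cone by smaller disjoint cones inside it.

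\begin{lemma}\label{lem:refine}
Let $A=(K,u)$ be regular on $[0,b]$, $b>0$. For all small enough $r>0$ the following holds. Select some pieces of $A$. Consider finitely many compact convex sets $E$, of diameter at most $r$ and at mutual distance at least $\beta r$ with $0<\beta\le1$, each meeting a selected piece. Let $u_E(x)=w-\lambda x$ be the affine field of that piece, and choose $x_E\in E$ and a finite $\sigma_E\in(b,1/\lambda]$. Keep the unselected pieces, and replace the selected ones by the sets $K\cap E$ with the field
\[
u'(x)=u_E(x_E)-\frac{x-x_E}{\sigma_E}.
\]
The new datum is regular on $[0,b]$, and on its domain $|u'-u|\le r/b$ and $\Lip(u'-u)\le2/(\beta b)$.
\end{lemma}

\begin{proof}
Let $g>0$ be a lower bound for the distance between the images of different pieces at times $t\in[0,b]$, and let $r<g/3$. Then each $E$ meets only one piece. For $x\in E$ and $t\in[0,b]$,
\[
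X^{u'}_t(x)=X^{u_E}_t\Big(x_E+\frac{1-t/\sigma_E}{1-\lambda t}\,(x-x_E)\Big)\in X^{u_E}_t(E),
\]
because $E$ is convex and the fraction lies in $(0,1]$. The map $X^{u_E}_t$ is injective, so sets $E$ meeting the same piece have disjoint images. It is also $1$-Lipschitz, so $X^{u_E}_t(E)$ lies within distance $r$ of the image of that piece. This proves regularity. The estimates follow from $u'-u=-(1/\sigma_E-\lambda)(x-x_E)$ on $K\cap E$.
\end{proof}

\subsection{Adding one cloud}

\begin{proof}[Proof of Proposition \ref{prop:add}]
Properties (A1) and (A4) pass from $F$ to $F'$ directly. So does (A3): since $Q$ and $\Omega$ are a positive distance apart, $A\cup B_n$ approximate $A\cup B$ whenever $B_n$ approximate $B$. We have to prove (A2).

Let $B\in\mathcal C(\Omega)$ be regular on $[a,b]$. If $B$ is empty then $F'(b,B)=0$, so assume it is not. Call its pieces $Z_j$ and their fields $u_j(x)=w_j-\kappa_jx$. Fix $M$ larger than all the speeds of $B$, and for $t\in[a,b]$ set
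\[
G(t)=\sup\big\{F(t,A\cup B):\ A=(K,u)\in\mathcal C(Q)\text{ regular on }[0,t],\ |u|<M\text{ on }K\big\}.
\]
Below, $c$, $C$ and $\Delta_0$ are positive constants depending only on $d,T,M,Q,\Omega,B,a,b$. It is essential that they do not depend on $A$. We shall prove that
\begin{equation}\label{eq:key}
G(\bar t)\le G(\bar t-\Delta)+C\Delta^2\qquad\text{if }a\le\bar t-\Delta<\bar t\le b,\quad\Delta\le\Delta_0.
\end{equation}
Summing over finer and finer partitions of $[a,b]$ gives $G(b)\le G(a)\le F'(a,B)$, and letting $M\to\infty$ gives (A2).

Fix $A=(K,u)$ as in the definition of $G(\bar t)$, and put $I=[\bar t-\Delta,\bar t]$ and $t_*=\dist(Q,\Omega)/(2M)$. If $\bar t\le t_*$, then $A\cup B$ is regular on $I$ and (A2) gives $F(\bar t,A\cup B)\le G(\bar t-\Delta)$. So assume $\bar t>t_*$. We take $\Delta_0\le\min\{1,t_*/2\}$ so small that $1-\kappa_j(b+\Delta_0)\ge c$ for all $j$.

\medskip\noindent\textbf{Step 1. Focusing just after $I$.}
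Choose $\sigma\in(\bar t,\bar t+\Delta]$ not larger than any focusing time of $A$. For a large integer $N$ set
\[
\ell=\frac1N,\qquad\tau=\frac\Delta N,\qquad s_k=\bar t-k\tau\quad(0\le k\le N).
\]
How large $N$ must be may depend on $A$, $\sigma$ and $\Delta$. Shrink the closed cubes of a grid of side $\ell$ by the factor $1-\Delta^2$, and keep those which meet $K$. There are at most $C\ell^{-d}$ such cubes $R$. Apply Lemma \ref{lem:refine} to them, with their centers $x_R$ and the focusing time $\sigma$. We obtain a datum $A^0=(K^0,u^0)$, regular on $[0,\bar t]$, with $|K\setminus K^0|\le C\Delta^2$ and $|u^0|<M$ on $K^0$. These data approximate $A$ as $N\to\infty$. By (A3), \eqref{eq:key} will follow if we show that for large $N$
\begin{equation}\label{eq:goal}
F(\bar t,A^0\cup B)\le G(\bar t-\Delta)+C\Delta^2+C\ell.
\end{equation}

We regard $u^0$ as an affine field on each $R$, and we write $z_R(t)=x_R+tu^0(x_R)$. Since $1-t/\sigma\le C\Delta$ on $I$ and $\ell\Delta=\tau$,
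\begin{equation}\label{eq:near}
|x+tv-z_R(t)|\le C\tau\qquad\text{if }x\in R,\quad t\in I,\quad|v-u^0(x)|\le\tau.
\end{equation}
Call $R$ \emph{active} if $z_R(t)$ is within distance $\Delta$ of $X^{u_j}_t(Z_j)$ for some $t\in I$ and some $j$. The sets $X^{u_j}_t(Z_j)$ are at mutual distance at least $c$, and the speeds involved are at most $M+1$. Hence $j=j(R)$ is unique if $\Delta_0$ is small. For large $N$ we have $C\tau<\Delta$. Thus, during $I$, a particle as in \eqref{eq:near} does not meet $B$ if $R$ is not active, and can only meet the piece $Z_{j(R)}$ if $R$ is active.

\medskip\noindent\textbf{Step 2. Shadows.}
Fix an active cube $R$ and let $j=j(R)$. All objects introduced in this step depend on $R$. For $0\le t\le\sigma$, define the \emph{shadow} of a point $z$ at time $t$ by
\[
\pi_t(z)=(X^{u_j}_t)^{-1}(z)=\frac{z-tw_j}{1-\kappa_jt}.
\]
A particle meets $Z_j$ exactly when its shadow belongs to $Z_j$. A direct computation gives
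\[
\pi_t(x+tv)=x+\theta(t)\big(v-u_j(x)\big),\qquad\theta(t)=\frac t{1-\kappa_jt},
\]
so shadows move on straight lines. If an affine field $u'$ has focusing time $\sigma'\le\sigma$, all its particles pass through one point at time $\sigma'$. We call the shadow $P$ of this point the \emph{pole} of the field. Then
\begin{equation}\label{eq:shadow}
\pi_t\big(X^{u'}_t(x)\big)=x+\frac{\theta(t)}{\theta(\sigma')}\,(P-x),\qquad0\le t\le\sigma'.
\end{equation}

Let $P_R$ be the pole of $u^0|_R$. We have $c\le|P_R-x_R|\le C$. The lower bound holds for small $\Delta_0$ because the segment $[x_R,P_R]$ starts within $\sqrt d\,\ell$ of $Q$ and passes within $C\Delta$ of $\Omega$. Define the \emph{height}
\[
h(z)=\Big\langle z-x_R,\frac{P_R-x_R}{|P_R-x_R|}\Big\rangle+\frac{\ell'}2,\qquad\ell'=2\sqrt d\,\ell,
\]
so that $0\le h\le\ell'$ on $R$. Let $S_0\subset\{h=0\}$ be a closed $(d-1)$-dimensional cube of side $2\ell'$, centered on the line through $x_R$ and $P_R$. For large $N$ we have $R\subset\conv(S_0\cup\{P_R\})$.

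Put $h_R(t)=h(\pi_t(z_R(t)))$. By \eqref{eq:shadow}, both $h_R$ and its derivative lie between $c$ and $C$ on $[\bar t-\Delta,\sigma]$. By \eqref{eq:near} there is a constant $C_1>0$ such that
\begin{equation}\label{eq:height}
\big|h(\pi_t(x+tv))-h_R(t)\big|\le C_1\tau\qquad\text{if }x\in R,\quad t\in I,\quad|v-u^0(x)|\le\tau.
\end{equation}
Set
\[
H_0=h(P_R)=h_R(\sigma),\qquad H_k=h_R(s_{k-1})+2C_1\tau\quad(1\le k\le N).
\]
Since $\sigma-\bar t>0$ does not depend on $N$, for large $N$ we have $C\ge H_0>H_1>\dots>H_N\ge c>\ell'$.

\medskip\noindent\textbf{Step 3. The intermediate data.}
Let $\mathcal A_0=\{A^0\}$. For $1\le k\le N$, let $\mathcal A_k$ be the set of conical data $(K',u')$ with $K'\subset K^0$ which are regular on $[0,s_{k-1}]$, satisfy $|u'|<M$ and $|u'-u^0|<\tau$ on $K'$, have each piece contained in one cube $R$, and have the following property for every active $R$.
\begin{itemize}
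\item[$(*)_k$] There are finitely many pairwise disjoint cones $\Gamma_S=\conv(S\cup\{P_S\})$, where $S\subset S_0$ is a closed $(d-1)$-dimensional cube and $h(P_S)=H_k$. Every piece in $R$ has focusing time at most $\sigma$, lies in one of the cones $\Gamma_S$, and has pole $P_S$.
\end{itemize}
The datum $A^0$ satisfies $(*)_0$ with a single cone. In all cases the bases are disjoint, so
\begin{equation}\label{eq:base}
\Lambda:=\sum_S\mathcal H^{d-1}(S)\le C\ell^{d-1}.
\end{equation}
Define $G_k=\sup_{A'\in\mathcal A_k}F(s_k,A'\cup B)$. Then $G_0=F(\bar t,A^0\cup B)$ and $G_N\le G(\bar t-\Delta)$. In the next two steps we compare $G_{k-1}$ with $G_k$.

\medskip\noindent\textbf{Step 4. Deleting the shadow.}
We claim that
\begin{equation}\label{eq:delete}
F(s_{k-1},A'\cup B)\le G_k+C\ell^{-1}\tau^d\qquad\text{for }A'\in\mathcal A_k,\quad1\le k\le N.
\end{equation}
Let $R$ be active and $t\in[s_k,s_{k-1}]$. By \eqref{eq:shadow}, the shadow at time $t$ of a particle of $A'$ starting in $R\cap\Gamma_S$ lies in $\Gamma_S$. By \eqref{eq:height}, its height is at least $h_R(s_k)-C_1\tau\ge H_k-C\tau$. So it lies in the tip $\Gamma_S\cap\{h\ge H_k-C\tau\}$, whose volume is at most $C\mathcal H^{d-1}(S)\tau^d$.

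By \eqref{eq:base}, the tips coming from all active cubes are covered by an open set of volume at most $C\ell^{-d}\ell^{d-1}\tau^d$. Let $B'$ be the restriction of $B$ to the complement of this open set. Then $A'\cup B'$ is regular on $[s_k,s_{k-1}]$. Using (A3) with a constant sequence, then (A2), then (A4), we obtain
\[
F(s_{k-1},A'\cup B)-C\ell^{-1}\tau^d\le F(s_{k-1},A'\cup B')\le F(s_k,A'\cup B')\le F(s_k,A'\cup B)\le G_k.
\]

\medskip\noindent\textbf{Step 5. Lowering the poles.}
Let $A'=(K',u')\in\mathcal A_{k-1}$. It is regular on $[0,s_{k-1}]$. We construct data $A''_m=(K''_m,u''_m)\in\mathcal A_k$ which approximate $A'$ as $m\to\infty$, with
\begin{equation}\label{eq:loss}
|K'\setminus K''_m|\le\eps_k:=C\sum_{R\text{ active}}\ell^d\big(\ell^2+\ell\,(H_{k-1}-H_k)\big).
\end{equation}

Only the pieces in active cubes are modified. Fix such a cube $R$. Divide each base $S$ into $m^{d-1}$ congruent cubes and shrink them by the factor $1-\ell^2$. For each resulting cube $S'$, with center $c_{S'}$, let $P_{S'}$ be the point of height $H_k$ on the segment $[c_{S'},P_S]$. The cones $\Gamma_{S'}=\conv(S'\cup\{P_{S'}\})$ are pairwise disjoint, since
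\[
\Gamma_{S'}\subset\conv(S'\cup\{P_S\})\setminus\{P_S\}\subset\Gamma_S.
\]
Divide also $[0,\ell']$ into $m$ equal intervals and shrink them by the factor $1-\ell^2$. For each resulting interval $J$ and each $S'$, form the convex \emph{cell}
\[
E=\Gamma_{S'}\cap\{h\in J\},
\]
and let $x_E\in E$ be the point of $[c_{S'},P_{S'}]$ whose height is the midpoint of $J$. We keep the cells which meet $K'\cap R$.

The cells have diameter at most $C'/m$ and, for large $m$, mutual distance at least $c'/m$. Here $c',C'>0$ may depend on $A'$ and $\ell$, but not on $m$. The lower bound is clear for cells meeting different pieces, and for cells in the same cone $\Gamma_S$ with different $J$. In the remaining case, use that the central projection from $P_S$ onto $\{h=0\}$ is Lipschitz on $\Gamma_S\cap\{h\le\ell'\}$ and maps each cell into its cube $S'$.

For large $m$ a cell $E\subset\Gamma_{S'}\subset\Gamma_S$ meets a single piece of $A'$. Its affine field $u_E$ has pole $P_S$ and some focusing time $\sigma'\in(s_{k-1},\sigma]$. The points $x_E$, $P_{S'}$, $P_S$ are collinear, in this order. By \eqref{eq:shadow}, the shadow of $X^{u_E}_t(x_E)$ therefore reaches $P_{S'}$ at a time $\sigma_E<\sigma'$. At time $s_{k-1}$ this shadow is within $C'/m$ of the shadow of a particle of $K'\cap E$, whose height is at most $H_k-C_1\tau$ by \eqref{eq:height}. Hence $\sigma_E>s_{k-1}$ for large $m$.

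We can thus apply Lemma \ref{lem:refine} on $[0,s_{k-1}]$ to the cells of all active cubes, with the points $x_E$ and the times $\sigma_E$. The resulting data $A''_m$ approximate $A'$. The new piece $K'\cap E$ lies in $\Gamma_{S'}$, and its pole is $P_{S'}$ by the choice of $\sigma_E$. The strict inequalities in the definition of $\mathcal A_k$ persist for large $m$, by compactness. So $A''_m\in\mathcal A_k$.

It remains to check \eqref{eq:loss}. At a height $y\in[0,\ell']$, the section of $\bigcup\Gamma_S\setminus\bigcup\Gamma_{S'}$ has measure
\[
\Lambda\Big[\Big(1-\frac y{H_{k-1}}\Big)^{d-1}-(1-\ell^2)^{d-1}\Big(1-\frac y{H_k}\Big)^{d-1}\Big]\le C\ell^{d-1}\big(\ell^2+\ell\,(H_{k-1}-H_k)\big).
\]
The heights in $[0,\ell']$ not covered by the intervals $J$ have measure $\ell^2\ell'$. Integrating in $y$ and summing over $R$ gives \eqref{eq:loss}.

\medskip\noindent\textbf{Step 6. Conclusion.}
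By (A3), \eqref{eq:delete} and \eqref{eq:loss},
\[
G_{k-1}\le G_k+C\ell^{-1}\tau^d+\eps_k.
\]
The differences $H_{k-1}-H_k$ telescope for each $R$, so $\sum_k\eps_k\le C(N\ell^2+\ell)\le C\ell$. Moreover
\[
N\ell^{-1}\tau^d=\ell^{d-2}\Delta^d\le\Delta^2,
\]
and this is where we use $d\ge2$. Summing over $k$ gives \eqref{eq:goal}.
\end{proof}

\section{A dense $G_\delta$ set of free flows}\label{sec:gdelta}

For $k\in\N$ we introduce two sets. Let $\mathcal O_k$ be the set of initial data $\nu$ for which there is a nonempty $(k,1/k)$-stable pair $(K,\bar u)$, with a constant $\delta\le1/k$ in (S2), such that
\begin{equation}\label{eq:Ok}
\int\min_{y\in K}\big(|x-y|+|v-\bar u(y)|\big)\,d\nu(x,v)<\delta.
\end{equation}
Let $\mathcal O_k'$ be the set of pairs $(\rho,u)$ for which there is a compact set $K$ with $\rho(K)>1-2^{-k}$ such that $(K,u)$ satisfies (S1) with $b=k$ and $\eps=1/k$.

\begin{lemma}\label{lem:unique}
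If $\nu\in\bigcap_k\mathcal O_k$, the straight solution is the only dissipative solution with datum $\nu$.
\end{lemma}

\begin{proof}
Take any solution. Let $\xi$ be a Borel selection of the minimizer in \eqref{eq:Ok}, evaluated at $(\gamma(0),W)$. By (S2), $\E|V_t-W|<2/k$ for $t\le k$. Letting $k\to\infty$ gives $V_t=W$ for every $t$.
\end{proof}

\begin{lemma}\label{lem:disjoint}
If $(\rho,u)\in\bigcap_k\mathcal O'_k$, the maps $X^u_t$, $t\ge0$, are injective on a common set of full $\rho$-measure.
\end{lemma}

\begin{proof}
Let $K_k$ be the compact set in the definition of $\mathcal O'_k$. By the Borel--Cantelli lemma, $\liminf_kK_k$ has full measure. If $x,y$ belong to it and $X^u_t(x)=X^u_t(y)$, then $|u(x)-u(y)|<1/k$ for all large $k$. Hence $u(x)=u(y)$, and so $x=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the two lemmas and Baire's theorem, it suffices to show that the pairs in $\mathcal O_k\cap\mathcal O'_k$ form an open dense subset of $\mathcal R\times\V$.

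The integrand in \eqref{eq:Ok} is Lipschitz, so the integral is continuous in $(\rho,u)$. Also $\rho(K)$ is continuous in $\rho$. Finally, for fixed $K$, condition (S1) is open under uniform convergence. Indeed, if triples $(x_n,y_n,t_n)\in K\times K\times[0,k]$ violate it for $u_n\to u$, then any limit point violates it for $u$. This proves openness.

Given $(\rho,u)$, Theorem \ref{thm:approx} provides $(k,1/k)$-stable pairs $(K_n,u_n)$ with $\rho(K_n)\to1$ and $u_n\to u$ in $\V$. Let $\rho_n$ be the normalized restriction of $\rho$ to $K_n$. Then $(\rho_n,u_n)\in\mathcal O_k\cap\mathcal O'_k$, because $\rho_n(K_n)=1$ and the integral in \eqref{eq:Ok} vanishes. By absolute continuity of the integral, $\rho_n\to\rho$ in $\mathcal R$. This is the only point where $p<\infty$ is needed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
For $\V=C_0$ or $c^\omega$, the set $\{u:(\mu,u)\in\mathcal O'_k\}$ is open by the previous proof and dense by Theorem \ref{thm:approx}. We conclude by Lemma \ref{lem:disjoint}.

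In $L^2(\mu;\R^d)$, consider the fields which agree a.e.\ on some compact set $K$, $\mu(K)>1-2^{-k}$, with a continuous function satisfying (S1) for $b=k$, $\eps=1/k$. They form a dense set because $C_0$ is dense in $L^2(\mu;\R^d)$. The set is open because, by Chebyshev's inequality and Lusin's theorem, a field close to $u$ in $L^2$ is continuous and uniformly close to $u$ on a compact subset of $K$ of almost the same measure. After discarding a null set, the proof of Lemma \ref{lem:disjoint} applies.
\end{proof}

\begin{remark}\label{rem:BD}
On the set of measures $\nu$ whose second moments in $x$ and in $v$ are at most $1$, the integral in \eqref{eq:Ok} is weakly continuous. The data coming from $\mathcal R_{TV}\times C_0$ for which both moments are less than $1$ are weakly dense in this set. Hence each $\mathcal O_k$ is weakly open and dense in it, and Lemma \ref{lem:unique} gives the generic uniqueness proved in \cite{BD}.
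\end{remark}

\begin{remark}\label{rem:C1}
Let $\bar\rho$ be uniform on the two balls $B^\pm=B_1(\mp2e_1)$, and let $\bar u\in C^1_c$ equal $\pm2e_1$ on $B^\pm$. If $(\rho,u)$ is close to $(\bar\rho,\bar u)$ in $L^1\times C^1$, then $X^u_1$ is $C^1$-close to a translation on each ball. The images of $\rho|_{B^+}$ and $\rho|_{B^-}$ under $X^u_1$ are then close in $L^1$ to the same nonzero density, so they are not mutually singular. Therefore $X^u_1$ is not injective on any set of full $\rho$-measure, and Theorems \ref{thm:main} and \ref{thm:exist} fail for $C^1$ velocities.
\end{remark}

\section{An open dense set of non-uniqueness}\label{sec:cascade}

In this section $\omega$ satisfies the Dini condition of Theorem \ref{thm:nonunique}, and $\mathcal E=\{\pm e_1,\dots,\pm e_d\}$. We show that $2d$ overlapping streams always support a cascade of collisions.

\begin{proposition}\label{prop:cascade}
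There is $\eps_0=\eps_0(d)>0$ with the following property. Let $\rho\in\mathcal R_1$ be bounded from below by a positive constant on $B_2(0)$. Let $u$ be bounded, with $[u]_\omega<\infty$ and
\begin{equation}\label{eq:streams}
|u-w|<\eps_0\quad\text{on }B_{1/4}(-w),\qquad\text{for every }w\in\mathcal E.
\end{equation}
Then $(\rho,u)$ has a dissipative solution in which, with positive probability, $\dot\gamma(t)\ne W$ for all $t>1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:nonunique}]
Let $t_*=T/2$. Consider the pairs $(\rho,u)$ for which there are $x_*,u_*\in\R^d$ and $s\in(0,1)$ such that $\rho$ has positive essential infimum on $B_{2s}(x_*)$ and
\[
\Big|u-u_*-\frac s{t_*}\,w\Big|<\frac{\eps_0s}{t_*}\quad\text{on }B_{s/4}(x_*-sw),\qquad\text{for every }w\in\mathcal E.
\]
This condition is open for the uniform norms of $\rho$ and $u$. The change of variables $t=t_*t'$, $x=x_*+tu_*+sx'$ preserves dissipative solutions and turns it into the hypothesis of Proposition \ref{prop:cascade}. So these data have a solution which differs from the straight one on $[0,T]$.

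To prove density, let $\rho$ be bounded from below near $x_*$, let $u_0\in\Lip_c$, and put $u_*=u_0(x_*)$. On the disjoint balls $B_{s/4}(x_*-sw)$ define $g_s=u_*+(s/t_*)w-u_0$. Then $g_s=O(s)$, with Lipschitz constant bounded as $s\to0$. By Lemma \ref{lem:ext}, $g_s$ extends to a field which tends to $0$ in $c^\omega$, and $(\rho,u_0+g_s)$ satisfies the condition for small $s$. This proves (i). For (ii), note that the densities bounded from below on some ball are dense in $\mathcal R_\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cascade}]
We start from a particle at rest at the origin for $t\ge1$ and construct a random history for it, backwards in time.

\medskip\noindent\textbf{Step 1. Constants.}
Let $a=1/(2\sqrt d)$ and $q=a^2$. For $|U|\le a$ choose $w(U)\in\mathcal E$, in a Borel way, with $\langle w(U),U\rangle\ge2a|U|$. Then
\[
|U-qw(U)|^2\le|U|^2-4aq|U|+q^2\le a^2(1-3q),
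\]
since the middle term is convex in $|U|$ and the bound holds for $|U|=0$ and $|U|=a$. As $1-3q<(1-q)^2$, we can fix $\eps_0\in(0,1/24]$ such that
\begin{equation}\label{eq:trap}
|U-qw(U)|+2\eps_0\le(1-q)a\qquad\text{for }|U|\le a.
\end{equation}
Choose $\beta\in(0,1)$ with $\beta^d>1-q$, and for $k\ge1$ set
\[
r_k=r\beta^k,\qquad\tau_k=\frac{2r_k+[u]_\omega\,\omega(2r_k)}{\eps_0},\qquad t_k=1-\tau_1-\dots-\tau_k,\qquad t_0=1.
\]
We have $\log(1/\beta)\sum_k\omega(2r_k)\le\int_0^{2r}\omega(s)\,ds/s$. By the Dini condition we can therefore fix $r>0$ so small that $\sum_k\tau_k\le\eps_0$. In particular $r_k\le1/8$.

\medskip\noindent\textbf{Step 2. The chain of collisions.}
Set $p_0=U_0=0$. Suppose that $p_{k-1}$ and $U_{k-1}$ are given, with $|p_{k-1}|\le1-t_{k-1}$ and $|U_{k-1}|\le a$. Put $w=w(U_{k-1})$ and $z=p_{k-1}-\tau_kU_{k-1}$, so that $|z|\le1-t_k\le\eps_0$. By \eqref{eq:streams}, the continuous map
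\[
y\longmapsto z-\frac{t_k}{|B_{r_k}(y)|}\int_{B_{r_k}(y)}u
\]
sends $B_{1/8}(-w)$ into $B_{3\eps_0}(-w)\subset B_{1/8}(-w)$. By Brouwer's theorem it has fixed points. Let $y_k$ be the lexicographically first one, which is a Borel function of $(z,w)$. Conditionally on $x_1,\dots,x_{k-1}$, draw $x_k$ uniformly in $B_{r_k}(y_k)$, and define
\[
p_k=X^u_{t_k}(x_k),\qquad U'_k=\frac{p_{k-1}-p_k}{\tau_k},\qquad U_k=\frac{U'_k-q\,u(x_k)}{1-q}.
\]
By the choice of $y_k$, the conditional mean of $p_k$ is $z$. Therefore
\begin{equation}\label{eq:mean}
\E[U'_k\,|\,x_1,\dots,x_{k-1}]=U_{k-1},\qquad U'_k=q\,u(x_k)+(1-q)U_k.
\end{equation}
The oscillation of $X^u_{t_k}$ on $B_{r_k}(y_k)$ is at most $\eps_0\tau_k$, so $|U'_k-U_{k-1}|\le\eps_0$. Hence $|U'_k|\le1$ and $|p_k|\le1-t_k$. Together with \eqref{eq:streams} and \eqref{eq:trap} we also get $|U_k|\le a$, and the induction continues.

\medskip\noindent\textbf{Step 3. The solution.}
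Let $N$ be independent of $(x_k)$, with $\mathbb P(N=k)=q(1-q)^{k-1}$ for $k\ge1$. Set $W=u(x_N)$ and
\[
\gamma(t)=\begin{cases}
X^u_t(x_N)&0\le t\le t_N,\\
p_k+(t-t_k)U'_k&t_k\le t\le t_{k-1},\quad1\le k\le N,\\
0&t\ge1.
\end{cases}
\]
Let $\mathcal G_0$ be trivial and let $\mathcal G_k=\sigma(N\wedge k,x_1,\dots,x_{N\wedge k})$, an increasing sequence. Define $\F_t=\mathcal G_0$ for $t\ge1$, $\F_t=\mathcal G_k$ for $t_k\le t<t_{k-1}$, and $\F_t=\sigma(\bigcup_k\mathcal G_k)$ for $t\le\lim_kt_k$. Then $\gamma(t)$ is $\F_t$-measurable.

On $(t_k,t_{k-1})$ the velocity of $\gamma$ is
\[
M_k=U'_k\,\mathbf 1_{\{N\ge k\}}+W\,\mathbf 1_{\{N<k\}},
\]
and for $t>1$ it is $M_0=0$. By \eqref{eq:mean}, $(M_k)$ is a bounded martingale for $(\mathcal G_k)$. It converges almost surely to $W$, so $M_k=\E[W\,|\,\mathcal G_k]$. For $t<\lim_kt_k$ we have $\dot\gamma(t)=W$, which is $\F_t$-measurable. Thus $\gamma$ is a dissipative solution with datum $(\rho_1,u)$, where $\rho_1$ is the law of $x_N$. It is at rest for $t>1$, while $|W|\ge1/2$.

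The measure $\rho_1$ is supported in $B_2(0)$. The law of each $x_k$ is a mixture of uniform distributions on balls of radius $r_k$, so $\rho_1$ has a density bounded by
\[
\sum_{k\ge1}\frac{q(1-q)^{k-1}}{|B_{r_k}(0)|},
\]
which is finite because $\beta^d>1-q$. Hence $\rho=m\rho_1+(1-m)\rho_2$ for some $m\in(0,1)$ and some probability density $\rho_2$. The corresponding convex combination of $\gamma$ and of the straight solution for $(\rho_2,u)$ is the required solution.
\end{proof}

\end{document}
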